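\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\p}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\fh}{\mathfrak h}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Pluri-harmonic maps and arbitrary K\"ahler metrics}
\author{Claude}
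\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Yang proved the complex analyticity of pluri-harmonic maps into
compact K\"ahler manifolds with non-degenerate curvature. We remove the
curvature assumption for maps of nonzero degree. If the target has dimension
at least two and ample tangent or cotangent bundle, such a map is holomorphic
or anti-holomorphic, whatever the K\"ahler metric. For a locally irreducible
metric on a Fano manifold or a manifold of general type there is just one
further possibility, which we describe explicitly. We also treat maps of lower
rank when the sectional or bisectional curvature has a sign.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

The study of the complex analyticity of harmonic maps goes back to the
following theorem.

\begin{theorem}[{\cite[Siu]{Siu}}]
A harmonic map between compact K\"ahler manifolds is holomorphic or
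anti-holomorphic, provided that the target has strongly negative curvature
and the real rank is at least $4$ somewhere.
\end{theorem}

Jost and Yau \cite{JY} extended it to Hermitian harmonic maps from
astheno-K\"ahler manifolds. For pluri-harmonic maps no metric on the domain is
needed. Liu and Yang call a K\"ahler curvature tensor \emph{non-degenerate} if
$R_{i\bar jk\bar\ell}\,\xi^{i\bar j}\bar{\xi^{\ell\bar k}}\neq0$ for all
matrices $\xi$ of rank one or two, and they proved:

\begin{theorem}[{\cite[Theorem 1.4]{LY}}]\label{LY}
A pluri-harmonic map from a compact complex manifold to a compact K\"ahler
manifold with non-degenerate curvature is holomorphic or anti-holomorphic as
soon as its real rank is at least $4$ somewhere.
\end{theorem}

They also point out a version for submersions onto quotients of bounded
symmetric domains (compare \cite{Siu2,CT}). These hypotheses are very
restrictive, and one may ask how much the conclusion really depends on the
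metric. We show that for maps of nonzero degree it hardly does. All manifolds
are connected, metrics are $C^\infty$, and $m=\dim_\C M$, $n=\dim_\C N$. A
metric is \emph{locally irreducible} if its restricted holonomy group is
irreducible.

\begin{definition}\label{trans}
A map $f:M\to(N,g)$ with a regular point is \emph{of translation type} if,
near each regular point, there are holomorphic coordinates
$(u,v)\in\C^p\times\C^q$ on $N$, with $p,q\geq1$, such that $u\circ f$ is
holomorphic, $v\circ f$ is anti-holomorphic, and the K\"ahler form is
\begin{equation}\label{normal}
\omega=\omega'(u)+\omega''(v)+\Psi+\bar\Psi,\qquad
\Psi=\sum\psi_{ij}(u,\bar v)\,du^i\wedge d\bar v^j .
\end{equation}
Here $\omega',\omega''$ are K\"ahler forms on the two factors and the
$\psi_{ij}$ are holomorphic in $(u,\bar v)$.
\end{definition}

Such maps are pluri-harmonic. The model is the sum of a holomorphic and an
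anti-holomorphic curve in a flat space. Our main result is:

\begin{theorem}\label{main}
Let $(N,g)$ be a locally irreducible compact K\"ahler manifold with $n\geq2$.
Assume that its Ricci tensor is definite at one point; this holds for every
K\"ahler metric if $K_N$ or $-K_N$ is big. Let $f:M\to(N,g)$ be a
pluri-harmonic map from a compact complex manifold, which is a submersion or
satisfies $f^*[\omega]^n\neq0$ in $H^{2n}(M,\R)$. Then $f$ is holomorphic,
anti-holomorphic, or of translation type. In the last case
$(f^*\omega)^{2,0}$ is a nonzero holomorphic $2$-form on $M$.
\end{theorem}

\begin{corollary}\label{subm}
Let $N$ be a projective manifold with $n\geq2$ and with $K_N$ or $-K_N$ big,
whose universal cover is not biholomorphic to a product. For \textbf{every}
K\"ahler metric on $N$, every pluri-harmonic submersion from a compact complex
manifold onto $N$ is holomorphic or anti-holomorphic.
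\end{corollary}

Non-degeneracy forces the bisectional curvature to have a strict sign, so the
targets in Theorem \ref{LY} have ample tangent or cotangent bundle. For
surjective maps, this property of the complex manifold is enough.

\begin{theorem}\label{ample}
Let $N$ be a projective manifold with $n\geq2$ and with $TN$ or $T^*N$ ample.
Let $(M,h)$ be a compact Hermitian manifold with $m\geq n$ and
$\p\bp\omega_h^{m-n}=0$; this is no condition if $m=n$. For \textbf{every}
K\"ahler metric on $N$, every surjective pluri-harmonic map $M\to N$ is
holomorphic or anti-holomorphic.
\end{theorem}

A weak sign condition also excludes translation type. So irreducible
symmetric targets can be replaced by the following much larger class.

\begin{corollary}\label{sec}
Let $(N,g)$ be a locally irreducible compact K\"ahler manifold with $n\geq2$
and with non-positive, or non-negative, sectional curvature. Then every map
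$f$ as in Theorem \ref{main} is holomorphic or anti-holomorphic.
\end{corollary}

For maps of lower rank we have a pointwise result without compactness. Its
first part contains Theorem \ref{LY} and is only a small refinement of the
arguments of \cite{Siu,LY}. The other two parts weaken the curvature
condition.

\begin{theorem}\label{low}
Let $f:M\to(N,g)$ be a pluri-harmonic map from a complex manifold to a
K\"ahler manifold with $n\geq2$, and let $o\in M$. Then $f$ is holomorphic or
anti-holomorphic in each of the following cases:
\begin{enumerate}
\item the curvature at $f(o)$ is non-degenerate and $\rk_\R df(o)\geq3$;
\item no sectional curvature at $f(o)$ vanishes and $\rk_\R df(o)>4n/3$;
\item no bisectional curvature at $f(o)$ vanishes and $\rk_\R df(o)\geq2n-1$.
\end{enumerate}
\end{theorem}

Section \ref{ex} shows the limits of these statements. Translation type does
occur in Theorem \ref{main}, and the Ricci hypothesis cannot be dropped. In
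Theorems \ref{main} and \ref{ample} it is not enough that $f$ have rank $2n$
somewhere, even for $N=\P^n$. For every $n\geq4$, Theorem \ref{LY} becomes
false if non-degeneracy is replaced by negative bisectional curvature. We do
not know whether surjectivity suffices in Theorem \ref{main}, and we do not
claim that the ranks in Theorem \ref{low}(2), (3) are optimal.

Earlier results for general targets impose conditions on the domain, such as
$c_1(M)>0$ or $b_2(M)=1$ in \cite{BBDR,OU}, or energy growth in \cite{Dong}.
Strong rigidity of non-positively curved K\"ahler surfaces was studied by
Zheng \cite{Zh}.

The proof of Theorem \ref{main} uses no Bochner formula. In Section
\ref{local} we classify pluri-harmonic submersions locally, where the Ricci
tensor is definite. Besides the three cases above, only factors of complex
dimension one appear. The metric need not be real analytic and nothing is
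assumed about it elsewhere, so the main work is to globalize these factors.
This is done in Sections \ref{cont} and \ref{split}. There we use the
splitting tensor of a totally geodesic foliation, a classical tool for nullity
foliations and semi-symmetric spaces (\cite{Fe,Sz,WZ}). The theorems are
deduced in Section \ref{proofs}.

\section{Pluri-harmonic map equations}

\subsection{The images of $\p f$ and $\bp f$}
Let $(N,g,J)$ be K\"ahler. We extend $g$ and $R(x,y,z,w)=g(R(x,y)z,w)$ complex
multilinearly, and write $\la\ ,\ \ra$ for Hermitian products. For
$f:M\to N$ put $E=f^*T^{1,0}N$, and for $X\in T^{1,0}M$ write
$$df(X)=AX+BX,\qquad AX\in E,\quad BX\in\bar E.$$
Thus $A=\p f$ and $\bar B=\bp f$. Set $P=\im A$ and $Q=\bar{\im B}$; both lie
in $E$. If $f$ is pluri-harmonic, then for holomorphic vector fields $X,Y$
\begin{equation}\label{eq}
\nabla_{\bar Y}AX=0,\qquad \nabla_XAY-\nabla_YAX=A[X,Y],
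\end{equation}
and the same holds for $B$. The first equation is the definition, and the
second holds because $\nabla$ is torsion free. Hence $\phi(X,Y)=g(AX,BY)$ is a
holomorphic tensor. Its skew part is a constant multiple of
$(f^*\omega)^{2,0}$. Differentiating $\nabla_Y\,df(\bar Z)=0$ gives the
well-known identity
\begin{equation}\label{curv}
R(dfX,dfY)\,df(\bar Z)=0 .
\end{equation}
Since $R$ commutes with $J$, the operator $R(dfX,dfY)$ kills $Q$ and $\bar P$.

We use Carleman's similarity principle (see \cite[\S2]{FHS}) in this form: a
smooth vector-valued function on a plane domain which locally satisfies
$|\bp s|\leq C|s|$ vanishes identically or has isolated zeros. In several
variables we apply it on complex lines. Applied to exterior powers of $A$,
$B$ and $A\oplus B$, it shows that the set $M^\circ$ where all three have
maximal rank is open, dense and connected. Moreover, two points of $M^\circ$
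in a coordinate ball are joined in $M^\circ$ by a path at most twice as long
as their distance. We write $\rk A$, $\rk B$ for the maximal ranks.

\begin{lemma}\label{ker}
On $M^\circ$, $\ker B$ is an integrable holomorphic subbundle, $f$ is
holomorphic on its leaves, and $Q$ has local frames which are parallel along
the leaves. The corresponding statements hold for $\ker A$ and $P$, with $f$
anti-holomorphic on the leaves.
\end{lemma}

\begin{proof}
The first two assertions follow from \eqref{eq}. For coordinate fields $X,Y$
adapted to the foliation, with $X\in\ker B$, we have
$\nabla_XBY=\nabla_YBX=0$ and $\nabla_{\bar X}BY=0$.
\end{proof}

\begin{lemma}\label{form}
If $\rk A+\rk B=n$, then near each regular point $f$ and $g$ have the form of
Definition \ref{trans}, with $p=\rk A$ and $q=\rk B$ possibly zero.
\end{lemma}

\begin{proof}
At a regular point $P+Q=E$, and $\ker A\cap\ker B$ has codimension at least
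$n$. So the point lies in $M^\circ$ and the two foliations are transverse. Let
$z\in\C^p$ and $w\in\C^q$ be first integrals of $\ker A$ and $\ker B$. Then
$f$ factors through a local diffeomorphism in $(z,w)$, holomorphic in $z$ and
anti-holomorphic in $w$. Thus $(u,v)=(z,\bar w)$ are holomorphic coordinates
on $N$. In these coordinates pluri-harmonicity is equivalent to
$\nabla_{\p/\p u^i}\p/\p v^j=0$, that is, to
$\p_{v^j}g_{u^i\bar\ell}=\p_{u^i}g_{v^j\bar\ell}=0$ for all indices $\ell$.
These equations and their conjugates are equivalent to \eqref{normal}.
\end{proof}

\subsection{Parallel subbundles}

\begin{lemma}\label{descent}
Let $M,N$ be compact, with $g$ locally irreducible, and let the
pluri-harmonic map $f$ be a submersion or satisfy $f^*[\omega]^n\neq0$. Then a
parallel subbundle $S$ of $E|_{M^\circ}$ is $0$ or $E$.
\end{lemma}

\begin{proof}
In a local frame the orthogonal projection $\Pi$ onto $S$ satisfies
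$d\Pi=[\Pi,\Gamma]$, where $\Gamma$ is the connection form. By the path
property of $M^\circ$ it is Lipschitz. So it extends continuously to $M$, and
the extension is parallel.

Let $y$ be a regular value and $F=f^{-1}(y)$. On each component of $F$ the
subspace $S\subset T_y^{1,0}N$ is constant; call these subspaces
$S_1,\dots,S_k$. Let $\gamma$ be a null-homotopic loop at $y$, transverse to
$f$. The compact oriented manifold $\{(t,x):\gamma(t)=f(x)\}$ has boundary
$\{0,1\}\times F$, and one of its components meets both ends. This is clear
for a submersion. In the other case $F$ would otherwise be null-homologous,
whereas it is Poincar\'e dual to a nonzero multiple of $f^*[\omega]^n$. Hence
the holonomy of $\gamma$ takes some $S_i$ to some $S_j$.

Transverse loops are dense. So the restricted holonomy group is the union of
the finitely many closed sets $\{h:hS_i=S_j\}$. One of these has interior, so
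some $S_i$ has an open stabilizer and is invariant.
\end{proof}

\section{Manifolds with definite Ricci curvature}\label{local}

\subsection{Slices}
Let $o\in M^\circ$ be a regular point. Some complex $n$-plane in $T_oM$ is
mapped isomorphically by $df$. Indeed, the wedge product of two independent
real covectors has nonzero $(1,1)$-part, so some complex line is mapped
injectively; now pass to quotients and repeat. A generic $n$-plane has this
property, and on it $A$ and $B$ keep their ranks. Restrict $f$ to a small
complex submanifold tangent to such a plane, and transport its complex
structure to $N$. We call the resulting tensor $I$, defined near $f(o)$, a
\emph{slice} of $f$. Evaluating on holomorphic and anti-holomorphic coordinate
fields of the submanifold gives
\begin{equation}\label{cod}
(\nabla_xI)y=(\nabla_yI)x .
\end{equation}
Put $a=-\frac12(IJ+JI)$ and $K=I-aJ$. Then $a$ commutes with $I$ and $J$, and
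\begin{equation}\label{aK}
KJ=-JK,\qquad K^2=a^2-1,\qquad 2KJ=(I-J)(I+J).
\end{equation}
The kernels of $I-J$ and $I+J$ correspond to those of $B$ and $A$ on the
submanifold. So $K$ is invertible exactly when $\rk A=\rk B=n$.

Let $\eta$ be a $J$-invariant $2$-form with $\eta(I\cdot,I\cdot)=\pm\eta$. Then
\begin{equation}\label{sym}
\eta(ax,y)=\pm\eta(x,ay).
\end{equation}
For the plus sign we also have $\eta(Kx,y)=-\eta(x,Ky)$, so that $a$ and $K$
are self-adjoint for the symmetric form $\eta(\cdot,J\cdot)$.

Let $\fh$ be the span of the $J$-invariant forms $R(\cdot,\cdot,z,w)$ at a
point. It contains the Ricci form $\rho$. By \eqref{curv}, $R$ has only the
$I$-types $(4,0)$, $(2,2)$, $(0,4)$, and $\fh=\fh^+\oplus\fh^-$ is the sum of
its $I$-invariant and $I$-anti-invariant parts. If $K$ is invertible, then
$P=Q=E$, so $R(dfX,dfY)=0$ and $\fh^-=0$.

\begin{lemma}\label{bianchi}
Let $TN=T_1\oplus T_2$ be smooth distributions, not assumed orthogonal, with
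$R(T_1,T_2)=0$.
\begin{enumerate}
\item If no nonzero $x\in T_1$ has $R(x,\cdot)=0$, then $T_2$ is autoparallel.
\item If no nonzero $x\in TN$ has $R(x,\cdot)=0$, then $T_1$ and $T_2$ are
orthogonal and parallel.
\end{enumerate}
\end{lemma}

\begin{proof}
By the first Bianchi identity, $R$ vanishes on vectors from $T_1\cup T_2$
unless all four lie in the same $T_i$. So $\nabla_\bullet R$ vanishes on two
vectors from each. For sections $x,x',x''$ of $T_1$ and $v,v'$ of $T_2$, the
second Bianchi identity therefore gives
$$0=(\nabla_vR)(x,x',x'',v')=-R(x,x',x'',\nabla_vv').$$
This proves (1). In case (2) both distributions are autoparallel. The vectors
$R(x,x')x''$ then lie in $T_1$, span it, and are orthogonal to $T_2$.
Complementary orthogonal autoparallel distributions are parallel.
\end{proof}

\begin{lemma}\label{scalar}
Let $T_1$ be a distribution of complex rank at least two such that $T_1$ and
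$T_1^\perp$ are invariant under $I$ and $J$. Suppose that on $T_1$ the tensor
$a$ is a real function $\alpha$ and $K$ is invertible. Then the projected
connection $\nabla^1$ of $T_1$ satisfies $\nabla^1_xK=0$ for $x\in T_1$.
\end{lemma}

\begin{proof}
Equation \eqref{cod} holds for $\nabla^1$ and $I=\alpha J+K$ on $T_1$. Let
$u,v\in T_1\otimes\C$ have $J$-type $(1,0)$. The $(1,0)$-part of \eqref{cod}
for $(u,v)$ is $(u\alpha)v=(v\alpha)u$, so $d\alpha=0$ on $T_1$. For
$(u,\bar v)$ it now reads $(\nabla^1_uK)\bar v=(\nabla^1_{\bar v}K)u$. The two
sides have different types, so both vanish. Differentiating $K^2=\alpha^2-1$
gives $(\nabla^1_uK)K\bar v=0$ as well.
\end{proof}

\subsection{The local classification}

\begin{proposition}\label{irr}
Let $f$ be a pluri-harmonic submersion into a K\"ahler manifold with definite
Ricci tensor, $n\geq2$, no open subset of which is a K\"ahler product. Then
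$\rk A+\rk B=n$.
\end{proposition}

\begin{proof}
Take a slice. By \eqref{sym}, $\eta(a^2x,y)=\eta(x,a^2y)$ for all
$\eta\in\fh$. Taking $\eta=\rho$ shows that $a^2$ is diagonalizable over $\R$.
Taking all $\eta$ shows that $R(T_1,T_2)=0$ for distinct eigenspaces. Shrink
to an open set where the multiplicities are constant. By Lemma
\ref{bianchi}(2), $a^2$ is scalar there.

Suppose $a^2\neq1$ on an open set. Then $K$ is invertible and $\fh^-=0$, so
the same argument shows that $a$ is scalar. By Lemma \ref{scalar}, $K$ is
parallel. It commutes with $R(x,y)$ and anticommutes with $J$, so
$\operatorname{tr}(JR(x,y))=0$. This contradicts $\rho\neq0$.

Hence $a^2=1$ and $K^2=0$. Let $T_\pm$ be the $\pm1$-eigenspaces of $a$. By
\eqref{sym} the forms in $\fh^-$ vanish on $T_+$ and on $T_-$, so
$\rho|_{T_\pm}$ is $I$-invariant. Thus $K|_{T_\pm}$ is nilpotent and
self-adjoint for a definite form. So $K=0$ and $I=\pm J$ on $T_\pm$.
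\end{proof}

\begin{theorem}\label{class}
Let $f$ be a pluri-harmonic submersion into a K\"ahler manifold with definite
Ricci tensor. Every nonempty open subset of $M$ contains a nonempty open set
$U\subset M^\circ$ on which
$$f=(f_0,f_1,\dots,f_d):U\to N_0\times\Sigma_1\times\dots\times\Sigma_d ,$$
where the target is an open K\"ahler product in $N$, and:
\begin{enumerate}
\item $f_0$ has the form of Definition \ref{trans}, with $p,q\geq0$;
\item each $\Sigma_j$ is a Riemann surface, and $f_j$ depends only on one
holomorphic function and is neither holomorphic nor anti-holomorphic.
\end{enumerate}
In particular $n=p+q+d$, $\rk A=p+d$ and $\rk B=q+d$.
\end{theorem}

\begin{proof}
In the image of the given set choose an open K\"ahler product with as many
factors as possible. Proposition \ref{irr} applies to each factor of dimension
at least two. Let $N_0$ be the product of these factors and of the
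one-dimensional factors to which $f$ is holomorphic or anti-holomorphic. Then
(1) follows from Lemma \ref{form}. Each remaining factor has nonzero
curvature, so \eqref{curv} gives $A_j\wedge B_j=0$ for the corresponding
components. Thus $f_j$ is constant on the leaves of $\ker A_j=\ker B_j$.
\end{proof}

\section{Continuation of the one-dimensional factors}\label{cont}

\begin{proposition}\label{continue}
Let $f:M\to(N,g)$ be pluri-harmonic, and suppose that on one open set $U$ it
is a submersion of the form in Theorem \ref{class}. Then $E|_{M^\circ}$ has a
parallel subbundle of rank $d$.
\end{proposition}

\begin{proof}
On $M^\circ$ consider the subbundles
$$E_+=A(\ker B),\quad E_-=\bar{B(\ker A)},\quad
S=P\cap E_+^\perp,\quad S'=Q\cap E_-^\perp ,$$
of ranks $p,q,d,d$. By \eqref{eq}, $\nabla^{0,1}$ preserves $P$ and $E_+$, and
$\nabla^{1,0}$ preserves $Q$ and $E_-$. On $U$, $E_+\oplus E_-$ is the tangent
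bundle of $N_0$, and $S=S'$ is its orthogonal complement. We prove that $S$ is
parallel.

\emph{Step 1.} Put
$$F_+=Q^\perp+E_++\nabla^{1,0}E_+,\qquad F_-=P^\perp+E_-+\nabla^{0,1}E_- .$$
The map $e\mapsto g(e,B\,\cdot)$ from $E$ to $\Omega^1_M$ has kernel $Q^\perp$
and commutes with $\bp$. Take coordinate fields $X,Y,Z$ adapted to $\ker B$,
with $X\in\ker B$. Then $g(AX,BZ)=\phi(X,Z)$ and
$$g(\nabla_YAX,BZ)=g(\nabla_XAY,BZ)=X\phi(Y,Z)$$
are holomorphic. So the image of $F_+$ is spanned by holomorphic forms. Hence,
off an analytic subset, $F_+$ is a subbundle preserved by $\nabla^{0,1}$.
Likewise $F_-$ is generically a subbundle preserved by $\nabla^{1,0}$. Let
$M'\subset M^\circ$ be the connected dense open set obtained by removing these
analytic subsets.

\emph{Step 2.} Let $\mathcal G$ be a component of $M'\cap\{E_+\cap E_-=0\}$
which meets $U$. Let $s,s',e_\pm$ run through local frames of $S,S',F_\pm$,
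and let $\sigma$ be the vector of all products $\la s,e_-\ra$ and
$\la e_+,s'\ra$. It vanishes on $U$.

Locally on $\mathcal G$, both $S$ and $S'$ are within $O(|\sigma|)$ of the
rank $d$ bundle $(E_++E_-)^\perp$. So $\la s,e_+\ra=O(|\sigma|)$. Now
$\nabla_{\bar Y}s$ lies in $P=S\oplus E_+$, and for a section $e$ of $E_+$,
$$\la\nabla_{\bar Y}s,e\ra=-\la s,\nabla_Ye\ra=O(|\sigma|).$$
Since $\nabla_Ye_-\in F_-$, we obtain
$$\bar Y\la s,e_-\ra=\la\nabla_{\bar Y}s,e_-\ra+\la s,\nabla_Ye_-\ra
=O(|\sigma|).$$
Symmetrically $\bar Y\la e_+,s'\ra=O(|\sigma|)$. Thus
$|\bp\sigma|\leq C|\sigma|$ locally, and $\sigma=0$ on $\mathcal G$. It
follows that $S=S'=(E_++E_-)^\perp$ is orthogonal to $\nabla E_\pm$. So $S$ is
parallel on $\mathcal G$.

\emph{Step 3.} It remains to show that $\mathcal G$ is dense. Let $\delta$ be
the wedge product of unitary frames of $E_+$ and $E_-$; it vanishes on the
boundary of $\mathcal G$ in $M'$. The smooth distribution
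$$\mathcal H=\{Z: AZ\in S,\ \bar{BZ}\in S'\}$$
satisfies $\mathcal H+\ker A+\ker B=T^{1,0}M$. On $\mathcal G$, the components
of $A$ and $B$ orthogonal to $S$ and $\bar S$ still satisfy \eqref{eq}. They
vanish on $\mathcal H$ and have images $E_+$ and $\bar{E_-}$. By the proof of
Lemma \ref{ker}, $E_\pm$ are parallel along $\mathcal H$, so $|\delta|$ is
constant along $\mathcal H$ in $\mathcal G$. Hence paths in $M'$ tangent to
$\mathcal H$ cannot leave $\mathcal G$.

The holomorphic distribution $\ker A+\ker B$ is integrable on $U$, hence on
$M^\circ$. By \eqref{eq}, $E_-$ is therefore parallel along $\ker B$. So
$|\bp\delta|\leq C|\delta|$ on each plaque of $\ker B$ in $M'$. If the plaque
meets $\mathcal G$, then $\{\delta\neq0\}$ is dense and connected in it, so
$\mathcal G$ is dense in it. The same holds for $\ker A$. Thus the closure of
$\mathcal G$ in $M'$ is invariant under local flows tangent to any of the
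three distributions. It is therefore open, and equals $M'$.
\end{proof}

\section{A splitting theorem}\label{split}

This section treats the case $d=n$. No curvature condition is imposed.

\begin{theorem}\label{pure}
Let $f:M\to(N,g)$ be a surjective pluri-harmonic map onto a compact K\"ahler
manifold with $n\geq2$. If $\rk A=\rk B=n$ and $(f^*\omega)^{2,0}=0$, then $g$
is locally reducible.
\end{theorem}

We keep these hypotheses throughout the section.

\subsection{The curvature tensor}
Let $V$ be a Lagrangian subspace of a Hermitian space $T_1$. A K\"ahler
curvature tensor on $T_1$ with $R(V,V)=0$ is determined by the form
$R(x,Jy,Jz,w)$ on $V$, which is totally symmetric by the Bianchi identity. Let
$R_V$ be the tensor with $R_V(x,Jx,Jx,x)=|x|^4$ on $V$. Its curvature forms
span all $(1,1)$-forms vanishing on $V$. In particular its curvature operators
act irreducibly on $T_1$, and $J$ lies in their span.

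\begin{lemma}\label{type}
At each point of $N$, $R$ is an orthogonal direct sum of tensors
$k_iR_{V_i}$, with $k_i\in\R$.
\end{lemma}

\begin{proof}
The condition is closed. By Sard's theorem slices exist near a dense set of
points. So we may work with a slice for which $a$ has constant multiplicities.
Here $K$ is invertible, $\fh^-=0$, and $\omega$ is $I$-invariant. Hence $a$
and $K$ are self-adjoint for $g$, $R$ splits along the eigenspaces of $a$, and
each $R(x,y)$ anticommutes with $K$.

Let $T_1$ be an eigenspace of complex rank at least two, with eigenvalue
$\alpha$, and let $T_2=T_1^\perp$. The positive eigenspace $V$ of $K|_{T_1}$
is Lagrangian, and $R(V,V)=0$. Let $O(V)$ act complex linearly on $T_1$ and
trivially on $T_2$; it commutes with $I,J,K$. It suffices to prove that
$R|_{T_1}$ is $O(V)$-invariant.

By \eqref{cod} and the $I$-invariance of $\omega$, the tensor
$c(x,y,z)=\omega((\nabla_xI)y,z)$ is totally symmetric, and
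$c(x,Iy,z)=c(x,y,Iz)$. For $z\in T_2$ put
$$D_z=\nabla^1_zI=(z\alpha)J+\nabla^1_zK\in\operatorname{End}T_1 .$$
Then $D_{Iz}=D_zI$. Comparing $J$-linear parts shows that $(\nabla^1_zK)K$ is
a combination of $1$ and $J$. So $\nabla^1_zK$ and $D_z$ are $O(V)$-invariant.

For $x,y\in T_1$ let $h(x,y)$ be the $T_2$-component of $\nabla_xy$. It is
$J$-linear in $y$, and
$$\omega\big(h(x,Iy)-Ih(x,y),z\big)=c(x,y,z)=\omega(D_zx,y).$$
This equation determines $h$, because a map $T_1\to T_2$ commuting with $I$
and $J$ commutes with $a$ and so vanishes. Hence $h$ is invariant. By Lemma
\ref{scalar}, the curvature $R^1$ of $\nabla^1$ satisfies
\begin{equation}\label{gauss}
[R^1(x,y),K]=-\nabla^1_{h(x,y)-h(y,x)}K,\qquad x,y\in T_1 .
\end{equation}
By the Gauss equation $R^1-R$ is a quadratic expression in $h$ on $T_1$. So
the tensor $[R(x,y),K]=2R(x,y)K$ on $T_1$ is invariant, as required.
\end{proof}

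We call the summands with $k_i\neq0$ the \emph{blocks} at the point. They are
the nontrivial irreducible submodules for the curvature operators, so they are
uniquely determined.

\begin{lemma}\label{blocks}
Every block is a complex line and extends locally to a parallel field of
blocks. Its parallel translate along any geodesic orthogonal to it is a block
for all time.
\end{lemma}

\begin{proof}
Let $T_1$ be a block at $y$. By compactness of the space of decompositions
and uniqueness of the blocks, each nearby point has a block close to $T_1$.
Choose a smooth bivector field $\xi$ such that $JR(\xi)$ is the projection
onto $T_1$ at $y$. The nearby block is invariant under $JR(\xi)$, so it is the
spectral subspace for the eigenvalues near $1$. Thus $T_1$ extends to a smooth
field of blocks. By Lemma \ref{bianchi}(1), $T_1^\perp$ is autoparallel.

For $v\in T_1^\perp$ and $x\in T_1$ let $C_vx$ be the $T_1$-component of
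$\nabla_xv$. Then $C_{Jv}=JC_v$. The second Bianchi identity gives, on $T_1$,
\begin{equation}\label{dR}
(\nabla_vR)(x,x',z,z')=-R(C_vx,x',z,z')-R(x,C_vx',z,z').
\end{equation}
Work in a parallel frame along $\gamma(t)=\exp(tv)$. Let $[0,t_1)$ be the
maximal interval on which the translate of $T_1$ is a block. Since
$R(T_1,T_1^\perp)=0$, the tensor $C(t)=C_{\dot\gamma(t)}$ satisfies
$C'=-C^2$. So $Y=1+tC_v$ satisfies $Y'=CY$ and is invertible. By \eqref{dR},
$R_{\gamma(t)}(Yx,Yx',z,z')$ is constant. If $t_1$ were finite, the curvature
of the translate would have a nonzero limit, and the translate would be a
block at $t_1$ and slightly beyond. Hence $t_1=\infty$. In particular $1+C_v$
is invertible for every $v$.

Write $R|_{T_1}=kR_V$. By \eqref{dR} and the pair symmetry of $\nabla_vR$, the
map $\eta\mapsto\eta(C_v\cdot,\cdot)+\eta(\cdot,C_v\cdot)$ preserves the space
of $(1,1)$-forms vanishing on $V$. Write $C_v$ as a $2\times2$ matrix of
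endomorphisms of $V$, using $T_1=V\oplus JV$. Evaluating on $V$ and on $JV$
shows that the off-diagonal entries are self-adjoint for every symmetric form,
hence scalar. The same argument for $C_{Jv}$ treats the diagonal entries. So
$C_v$ preserves each complex line meeting $V\setminus0$. If $C_v\neq0$, then
$C_vx=\lambda x$ for some $x\neq0$ and $\lambda\in\C^*$, and
$1+C_{-v/\lambda}$ is singular. Therefore $C_v=0$ and $T_1$ is parallel.

On a smaller open set, $T_1$ is an eigenspace of $a$ for a slice, and $h=0$.
If its rank were at least two, \eqref{gauss} would give $R|_{T_1}=0$.
\end{proof}

\subsection{Proof of Theorem \ref{pure}}
We may assume that $g$ is not flat. Call a complex tangent line $\ell$
\emph{$r$-thick} if there is a holomorphic local isometry $\Delta\times Y\to N$
taking $T_0\Delta$ to $\ell$ at some point of $\{0\}\times Y$. Here $Y$ is
complete and $\Delta$ is a geodesic disc of radius $r$ and centre $0$ in a
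Riemann surface.

\emph{Step 1: a block $\ell$ is $r$-thick for small $r$.} By Lemma
\ref{blocks} the blocks form a manifold $\widehat N$, locally isometric to
$N$, with a parallel line field whose orthogonal leaves are complete. Let $Y$
be the universal cover of the orthogonal leaf through $\ell$; its normal
bundle is flat. Let $\Delta$ be a geodesic disc of small radius $r$ about
$\ell$ in the leaf of the line field. Extend a vector $\xi\perp\ell$ to a
parallel field over $\Delta$. Since $R(\ell,\ell^\perp)=0$ everywhere on
$\widehat N$, the variation fields of the geodesics $\exp_s(t\xi)$,
$s\in\Delta$, are parallel. So $s\mapsto\exp_s\xi$ immerses $\Delta$
isometrically in a leaf of the line field. Hence all geodesics normal to $Y$
exist in $\widehat N$ up to length $r$, and the normal exponential map is a
local isometry on $\Delta\times Y$.

Fix such an $r$, so small that complete totally geodesic submanifolds of $N$
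have no focal points within distance $3r$. Below, $c$ denotes constants
depending only on $r$ and $(N,g)$.

\emph{Step 2: for some $\eps>0$, every $r$-thick line is $(r+\eps)$-thick.}
Given $\Delta\times Y$, pull back $g$ by the normal exponential map to the
tube of radius $2r$ in the normal bundle of $Y$. Let $\varrho$ be the radial
coordinate, $\nu=\nabla\varrho$, $H=\nabla\nu$ and $L=\C\nu$. The metric is
the given product on $\{\varrho<r\}$. On the shell
$Z=\{r\leq\varrho\leq r+\eps\}$, with $\eps<r$, we have $|H|\leq c$ by
comparison. For a block at a point of $Z$ let $\theta\in[0,\pi/2]$ be its
angle with $L$, and put
$$b=\sup\,\sin\theta\cos\theta,$$
taken over all blocks in $Z$ (with $b=0$ if there are none). For unit vectors
$x,x'\perp L$, Lemmas \ref{type} and \ref{blocks} give
$$|R(x,\nu)\nu|\leq cb,\qquad |R(x,\nu,\nu,x')|\leq cb^2 .$$
Along radial geodesics $L$ is parallel and $H'=-H^2-R(\cdot,\nu)\nu$. Also
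$Hx=0$ at $\varrho=r$. Integration gives first $|Hx|\leq cb$, and then
$|g(Hx,x')|\leq cb^2$. So for arbitrary unit vectors $v,v'$ on $Z$,
\begin{equation}\label{H}
|g(Hv,v')|\leq c\,(b+|\la v,\nu\ra|)\,(b+|\la v',\nu\ra|).
\end{equation}

Suppose $b>0$. Choose a block $\ell$ in $Z$ with
$\sin\theta\cos\theta\geq b/2$, and put $s=\sin\theta\geq b/2$. Let $\gamma$
be the unit speed geodesic in the direction of the projection of $-\nu$ to
$\ell^\perp$, and let $w=\la\dot\gamma,\nu\ra$. Then $w(0)=-s$. By \eqref{H},
$|\dot w|\leq cs^2$ as long as $\gamma$ is in $Z$ and $|w|\leq2s$. For small
$\eps$, it follows that $|w+s|<s/2$ while $t\leq2\eps/s$ and $\gamma$ is in
$Z$. Since $\dot\varrho=\operatorname{Re}w$, the geodesic reaches
$\{\varrho=r\}$ at a time $t_0\leq2\eps/s$, with $w(t_0)\neq0$.

Let $e(t)$ be the parallel translate of a unit vector of $\ell$. By Lemma
\ref{blocks}, $\C e(t_0)$ is a block. At $\gamma(t_0)$ the line $L$ is
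invariant under the curvature operators, by continuity, so it is equal or
orthogonal to this block. It is not equal, because $\dot\gamma\perp\C e$ and
$w(t_0)\neq0$. So $\la e,\nu\ra=0$ at $t_0$. By \eqref{H},
$$\Big|\frac d{dt}\la e,\nu\ra\Big|\leq cs\,(b+|\la e,\nu\ra|).$$
Gronwall's inequality gives $\cos\theta\leq(e^{c\eps}-1)b$. For small $\eps$,
depending only on $r$ and $(N,g)$, this contradicts $\cos\theta\geq b/2$.

Hence $b=0$, and $H$ vanishes on $L^\perp$ and takes values in $L$. So $L$ is
parallel, and the Jacobi fields in the $Y$-directions remain parallel. The
metric is therefore a product on $\{\varrho<r+\eps\}$.

\emph{Step 3.} A path of length less than $\eps$, starting at the base point
of an $r$-thick line, lifts to the product of Step 2. Recentring the disc at
the end point shows that the parallel translate of the line is $r$-thick. So
the translates of a block along \emph{all} paths are $r$-thick, and in
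particular invariant under the curvature operators. By the Ambrose--Singer
theorem, the block is invariant under the restricted holonomy group. \qed

\section{The complex analyticity of pluri-harmonic maps}\label{proofs}

\subsection{Surjective maps}

\begin{proof}[Proof of Theorem \ref{main}]
If $\pm K_N$ is big, Kodaira's lemma gives a function $\varphi$, smooth except
for logarithmic poles, with $\mp\rho+\sq\p\bp\varphi>0$ off the poles. At a
maximum of $\varphi$ we have $\mp\rho>0$. This proves the assertion about big
$\pm K_N$.

The map $f$ is surjective, so the Ricci tensor is definite at the image of
some regular point. Let $U,p,q,d$ be given by Theorem \ref{class}. By
Proposition \ref{continue} and Lemma \ref{descent}, $d=0$ or $d=n$. If $d=n$,
the holomorphic form $(f^*\omega)^{2,0}$ vanishes on $U$, hence on $M$, and
Theorem \ref{pure} contradicts irreducibility. So $d=0$, and Lemma \ref{form}
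gives the three cases.

On $U$ we have $(f^*\omega)^{2,0}=f^*\Psi$. If this vanishes, then $\phi=0$ on
$U$, hence on $M$. Then $P=Q^\perp$ on $M^\circ$, and this bundle is preserved
by both $\nabla^{0,1}$ and $\nabla^{1,0}$. Indeed, the first is \eqref{eq}.
For the second, $P=E_+$ because $d=0$, and
$g(\nabla_YAX,BZ)=X\phi(Y,Z)=0$ for $X\in\ker B$, as in Step 1 of Proposition
\ref{continue}. By Lemma \ref{descent}, $p=0$ or $q=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{subm}]
By de Rham's theorem every K\"ahler metric on $N$ is locally irreducible.
Suppose $f$ is of translation type. The two coordinate distributions in
\eqref{normal} are $P$ and $Q$, and they are locally constant on the fibres of
$f$. So they descend to the finite cover of $N$ which parametrizes the
components of the fibres. There $\omega'+\omega''$ is a globally defined
K\"ahler metric for which they are parallel. So the universal cover is
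biholomorphic to a product, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sec}]
The Ricci tensor is definite somewhere. In the non-positive case, the
universal cover would otherwise have a flat factor, by G.~Liu
\cite[Corollary 2]{Liu}. In the non-negative case $N$ is biholomorphic to a
compact Hermitian symmetric space, by Mok \cite{Mok}, and so is Fano.

Suppose $f$ is of translation type, and let $u,u'\in P$ and $v,v'\in Q$ at a
point of $U$. The proof of Lemma \ref{form} gives $R(u,\cdot)v'=0$. So the
bisectional curvature of $u,v$ vanishes. By semi-definiteness, the real planes
$x\wedge y$ with $x,y$ in the corresponding complex lines have zero curvature,
and $R(x,y)x=0$. Hence $R(u,\bar v)u=0$. Since $R(u,\bar v)u'$ is symmetric in
$u,u'$, we get $R(u,\bar v)=0$. By Lemma \ref{bianchi}(2), $P\perp Q$ on $U$.
So $(f^*\omega)^{2,0}=0$, contrary to Theorem \ref{main}.
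\end{proof}

\begin{proof}[Proof of Theorem \ref{ample}]
Suppose $T^*N$ is ample. The other case is the same, with $\bar{T^{1,0}N}$
identified with $T^*N$ by $g$, and $\bar Q$ in place of $Q$. For
$1\leq k\leq n$ the bundle $\Lambda^kT^*N$ is ample. So $\Lambda^kT^{1,0}N$
has a Finsler metric $F$, smooth off the zero section, with
$\sq\p\bp\log F^2\geq c\,\omega$ on the total space for some $c>0$. If a
nonzero $k$-vector $\xi$ is parallel along a holomorphic map $\iota$ into $N$,
it is holomorphic and has constant $g$-length. Hence
\begin{equation}\label{psh}
\varphi=\log\big(F(\xi)^2/|\xi|_g^2\big)\quad\text{satisfies}\quad
\sq\p\bp\varphi\geq c\,\iota^*\omega .
\end{equation}
Note that $\varphi$ is bounded and depends only on the line $\C\xi$.

If $g$ were locally reducible, a finite cover of $N$ would have a parallel
splitting $T_1\oplus T_2$. Take $\xi$ spanning $\det T_2$. Then \eqref{psh},
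on the leaves of $T_1$, fails at a maximum of $\varphi$. So $g$ is locally
irreducible.

Since $K_N$ or $-K_N$ is ample and $f$ is surjective, Theorem \ref{class}
applies on some $U$. As before, Theorem \ref{pure} gives $d<n$. Conjugating
the complex structure of $M$ if necessary, we may assume $p>0$. Suppose that
$f$ is not holomorphic, so that $k=\rk B=n-p>0$. Where $B$ has rank $k$,
define $\varphi$ by $\xi\in\det Q$. Let $\omega_0,\omega_1$ be the
semi-positive $(1,1)$-forms associated with $|AX|^2$ and $|BX|^2$. They are
closed by \eqref{eq} (see \cite[\S3]{LY}). So
$$T=\omega_0^{p-1}\wedge\omega_1^k\wedge\omega_h^{m-n}$$
is a positive $\p\bp$-closed $(m-1,m-1)$-form, and $\omega_0\wedge T>0$ on
$U$. The product of a $(1,1)$-form with $T$ depends only on its restriction to
$\ker B$. By Lemma \ref{ker} and \eqref{psh},
$\sq\p\bp\varphi\wedge T\geq c\,\omega_0\wedge T$.

Since $\nabla^{0,1}\Lambda^kB=0$, the function $\beta=\log|\Lambda^kB|^2$
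satisfies $\sq\p\bp\beta\geq-C\omega_h$. Let $\chi$ be smooth, convex and
non-decreasing, constant near $-\infty$, with $\chi(t)=t$ for
$t\geq\inf\varphi-1$. Then $\chi(\varphi+\eps\beta)$ is smooth on $M$, and
$$0=\int_M\sq\p\bp\chi(\varphi+\eps\beta)\wedge T
\geq\int_M\chi'(\varphi+\eps\beta)\,(c\,\omega_0-C\eps\,\omega_h)\wedge T .$$
Letting $\eps\to0$ gives $\int_M\omega_0\wedge T\leq0$, a contradiction.
\end{proof}

\subsection{Maps of lower rank}

\begin{proof}[Proof of Theorem \ref{low}]
Suppose $A\not\equiv0$ and $B\not\equiv0$. The hypotheses are open, so we may
assume $o\in M^\circ$. For $X,Y\in T_o^{1,0}M$ put
$\xi=AX\wedge BY-AY\wedge BX$. By \eqref{curv}, $R(\xi)$ kills $Q$ and
$\bar P$, so $R(\xi,\bar\xi)=0$. In all three cases the bisectional curvature
has a strict sign, so $\xi$ is never a matrix of rank one. This forces
$\ker A=\ker B$. Let $W=T_o^{1,0}M/\ker A$ have dimension $r$. Then
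$\rk_\R df\leq2r$, so $r\geq2$, and $\xi\neq0$ whenever $X,Y$ are independent
in $W$. This is already a contradiction in case (1).

In case (2), identify real $(1,1)$-vectors with Hermitian matrices. If
$\zeta\neq0$ is Hermitian of rank at most two, then $R(\zeta,\zeta)\neq0$.
Indeed, up to a nonzero factor it is a sectional curvature if $\zeta$ is
indefinite, and a sum of bisectional curvatures otherwise. The subspaces
$D=A^{-1}Q$ and $D'=B^{-1}\bar P$ of $W$ both have dimension
$k=\dim(P\cap Q)$. We claim that $D\cap D'=0$.

Let $0\neq X\in D\cap D'$. For any $Y$, $R(\xi)$ kills $AX$ and $BX$, so
$R(\xi,\xi)=0$ too. Hence every Hermitian matrix of rank at most two in the
span of $\xi$ and $\xi^*$ is zero. Put $u=AX$ and $e=\bar{BX}$. If
$e\in\C u$, all Hermitian matrices in this span have the form $uv^*+vu^*$, so
$\xi=0$ for every $Y$. If $e\notin\C u$, choose $Y$ with $AY=e$. Then
$\xi=uv^*-ee^*$ for some $v$, and its anti-Hermitian part has rank at most
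two. So $\xi$ is Hermitian, hence zero, although $X,Y$ are independent. Both
cases are impossible, and the claim follows. Thus $2k\leq r$ and
$n\geq2r-k\geq3r/2$, so $\rk_\R df\leq4n/3$, a contradiction.

In case (3), $r=n$ and $P=Q=E$, so $R(\xi)=0$. In real terms $df$ is a complex
linear surjection followed by $1+\tau$, with $\tau$ anti-linear, and
$\eta(\tau x,y)=-\eta(x,\tau y)$ for all $\eta\in\fh$. So $\tau$ is
self-adjoint for the definite Ricci tensor, and $R(T_1,T_2)=0$ for distinct
eigenspaces of $\tau^2$. As no bisectional curvature vanishes, $\tau^2$ is
scalar. Then $1+\tau$ has rank $n$ or $2n$, so $o$ is a regular point. Now
Proposition \ref{irr} gives $\rk A+\rk B=n$, which is absurd.
\end{proof}

\section{Examples}\label{ex}

\begin{example}[Translation type]
Let $C$ be a non-hyperelliptic curve of genus $\gamma\geq3$. Give
$N=\operatorname{Sym}^2C\subset\operatorname{Jac}(C)$ the metric induced by a
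flat one. It has non-positive bisectional curvature, and $N$ is of general
type. The metric is locally irreducible because $N$ has signature
$1-\gamma\neq0$. The addition map $C\times\bar C\to N$ is pluri-harmonic as a
map to the Jacobian, hence as a map to $N$. It has degree $-2$ and is of
translation type. So the third case of Theorem \ref{main} occurs, and
``sectional'' cannot be replaced by ``bisectional'' in Corollary \ref{sec}.
\end{example}

\begin{example}[The Ricci hypothesis]
Let $g$ be a Ricci-flat K\"ahler metric on a K3 surface $N$, with parallel
complex structures $I\neq\pm J$. The identity $(N,I)\to(N,g,J)$ is
pluri-harmonic, and $\rk A=\rk B=2$. It belongs to none of the three cases.
\end{example}

\begin{example}[Maximal rank is not enough]
Let $\theta(s)$ be a small non-constant periodic solution of
$\theta''=-\sin\theta\cos\theta$. Then
$(s,t)\mapsto(e^{\sq t}\cos\theta,\sin\theta)$ is a harmonic map of generic
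rank two from a flat torus onto an equatorial band of $S^2=\C\cup\infty$. Its
$n$-fold product $f$ has compact image in $\C^n$ and is pluri-harmonic for the
potential $\sum\log(1+|z_i|^2)$. Take a regularized maximum of this potential
and $(n+1)\log(1+|z|^2)-C$, with $C$ large. We obtain a K\"ahler metric on
$\P^n$ for which $f$ is pluri-harmonic. It has generic rank $2n$, but is
neither holomorphic nor anti-holomorphic.
\end{example}

\begin{example}[Negative bisectional curvature]
Embed $(\C^*)^n$ in $\C^k$, $k=3^n-1$, by the monomials $z^\mu$ with
$0\neq\mu\in\{-1,0,1\}^n$. The closure $Y\cong(\P^1)^n$ in $\P^k$ is smooth.
The induced Euclidean metric $g_0$ has potential $\sum|z^\mu|^2$. The torus
$T=\{|z_i|=1\}$ is flat, and it is totally geodesic as the fixed set of the
isometry $z_i\mapsto1/\bar z_i$. Along $T$, in the coordinates $\log z_i$, the
bisectional curvature is $-\sum_\mu|\mu\cdot u|^2|\mu\cdot v|^2$. This is
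negative for $u,v\neq0$, because a nonzero quadratic polynomial cannot vanish
on $\{-1,0,1\}^n$.

Let $Z$ be a compact ball quotient of dimension $k$ and $\pi:Z\to\P^k$ a
finite morphism. Choose coordinates so that $d\pi$ is an isometry at a point
over $0\in\C^k$. Let $\lambda_\eps$ be the dilation by $\eps$. By Kleiman's
transversality theorem there are $h_\eps\to1$ in $PGL_{k+1}(\C)$ such that
$\pi^{-1}(\lambda_\eps h_\eps Y)$ is smooth of dimension $n$. Its induced
metric has negative bisectional curvature. It contains a copy of a fixed
neighbourhood of $T$, on which $\eps^{-2}$ times a potential converges
smoothly to $\sum|z^\mu|^2$. For small $\eps$, cut off the difference of these
potentials. This gives a compact K\"ahler manifold $N$ with negative
bisectional curvature whose metric equals $g_0$ near $T$.

A real linear surjection from a complex torus onto $T\subset N$ is
pluri-harmonic of rank $n$. Its image is totally real, so it is neither
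holomorphic nor anti-holomorphic.
\end{example}

\end{document}
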